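\documentclass[a4paper,aps,pre,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cU}{\mathcal U}
\newcommand{\vR}{v_c^{\rm R}}
\newcommand{\vT}{v_c^{\rm T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Nested scattering windows of solitons in binary Bose-Einstein condensates\\ with spin-orbit and Rabi couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the variational ODE model of Teixeira and Cardoso for soliton collisions in a binary condensate with spin-orbit (SO) and Rabi couplings. First, we show that every nonzero SO coupling prevents sufficiently slow solitons from crossing. Next, we consider two limits: weak Rabi coupling at any fixed nonzero SO coupling, and strong SO coupling at any fixed Rabi coupling. In both we obtain asymptotic formulas for the critical velocities of reflection and transmission. Their difference is exponentially small, and we prove that its prefactor is nonzero. Finally, we prove that the interval between them contains nested $n$-pass windows of every order $n\ge2$, which accumulate on a Cantor set of velocities leading to permanent bound states. Hence the fractal structure, which disappears from simulations at strong SO coupling, is still present there.
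\end{abstract}

\maketitle

\section{Introduction}

The realization of spin-orbit (SO) coupling in Bose-Einstein condensates (BECs) \cite{Lin} prompted the study of matter-wave solitons with a pseudospin, including bright solitons in attractive mixtures \cite{Achilleos}. The governing equations are in general not integrable, so a collision can exchange energy between translation and internal vibration. In other systems this exchange produces resonance windows and fractal scattering, as found for kinks \cite{Campbell} and for optical vector solitons \cite{YangTan}.

For BECs with SO and Rabi couplings, Teixeira and Cardoso \cite{TC} derived a reduced ordinary differential equation (ODE) model for the separation and width of two colliding solitons. Their simulations at Rabi coupling $\Gamma=-0.04$ show a fractal-like hierarchy of windows between two critical velocities, $\vR$ for direct reflection and $\vT$ for direct transmission. They report that direct reflection requires the SO coupling $|\gamma|$ to exceed a threshold, and that the windows disappear for $|\gamma|\gtrsim1.15$.

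Related reduced models have been treated analytically. In Ref.~\cite{GH05}, the critical velocity and the windows of vector solitons were obtained by formal Melnikov and matching calculations, after linearizing in the width. In Refs.~\cite{GH07,Goodman08,Zhu}, the hierarchy of windows was explained by asymptotically derived separatrix maps. In Ref.~\cite{GGS}, a critical velocity was established rigorously for a kink-defect model with a linear internal mode. The closest mathematical work concerns the point $L_3$ of the restricted three-body problem. There the exponentially small splitting of the separatrices of a saddle-center was computed \cite{BGG}, its prefactor was shown to be nonzero with computer assistance \cite{BCGG}, and horseshoes were deduced \cite{BGG3}. None of these results covers the model of Ref.~\cite{TC}.

Here we treat that model with all its nonlinear terms. We prove that the threshold for reflection is zero. For weak Rabi coupling, and also for strong SO coupling, we determine both critical velocities and prove that the complete hierarchy of windows lies between them. In particular, the windows exist at $\Gamma=-0.04$ for all sufficiently large $|\gamma|$. We use three established ideas: matching near a complex-time singularity \cite{KS,Gelfreich,BGG}, positivity of a Borel transform to show that a splitting constant is nonzero \cite{GS}, and the spiraling of orbits near a saddle-center \cite{Conley}. No numerical computation enters the argument.

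The paper has the following plan. Secs.~\ref{sec:II} and \ref{sec:III} recall the mean-field equations and the reduced model. In Sec.~\ref{sec:IV} we fix the initial conditions, state the results, and estimate the width oscillations. The critical velocities and the windows are derived in Sec.~\ref{sec:V}, and Sec.~\ref{sec:VI} concludes.

\section{Theoretical model}\label{sec:II}

Without axial trap and interspecies scattering, the two pseudospin components obey the scaled Gross-Pitaevskii (GP) equations \cite{Achilleos,TC}
\begin{equation}
i\partial_t\psi_j=\left[-\tfrac12\partial_x^2+i(-1)^{j-1}\gamma\,\partial_x+g|\psi_j|^2\right]\psi_j+\Gamma\psi_{3-j},\qquad j=1,2 .
\end{equation}
As in Ref.~\cite{TC}, we take $g=-4$ and unit total norm, so that an isolated soliton has unit width. Throughout, $\varepsilon=-\Gamma>0$ and $\gamma\ne0$.

\section{The reduced ODE model}\label{sec:III}

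The variational ansatz of Ref.~\cite{TC} consists of two sech-shaped solitons, one in each component, at positions $\mp p$, with width $w$, chirp $b$ and phase velocity $v$. In terms of $q=-p$ and $P=v+\gamma$, Eqs.~(7) of that reference read
\begin{equation}\label{ode}
\dot q=H_P,\qquad \dot P=-H_q,\qquad \dot w=\frac{12}{\pi^2}H_b,\qquad \dot b=-\frac{12}{\pi^2}H_w ,
\end{equation}
where subscripts denote partial derivatives and
\begin{gather}
H=\frac{P^2}{2}+H_{\rm VM}-\cU,\qquad H_{\rm VM}=\frac{\pi^2b^2}{24}+\frac16\Big(1-\frac1w\Big)^2,\\
\cU=\frac{\pi\varepsilon\,\sin(2qk)}{\sinh(2q/w)\,\sinh(\pi kw)},\qquad k=\gamma-P+\frac{qb}{w}.\label{coupling}
\end{gather}
All our results concern Eqs.~\eqref{ode}. They are invariant under the reversal $(q,b,t)\to(-q,-b,-t)$ and under the mirror map $(q,P,\gamma)\to(-q,-P,-\gamma)$.

Small width oscillations have frequency $\omega=2/\pi$. We describe them by
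\begin{equation}
A=(a,a^\dagger),\qquad a=\frac{w-1+ib/\omega}{\sqrt6},\qquad a^\dagger=\frac{w-1-ib/\omega}{\sqrt6}.
\end{equation}
For real solutions, $H_{\rm VM}=|a|^2+O(|a|^3)$. Without coupling, $\dot A=\Lambda A+O(|A|^2)$, where $\Lambda={\rm diag}(-i\omega,i\omega)$.

\section{Initial conditions and width oscillations}\label{sec:IV}

We launch fundamental solitons from infinite separation:
\begin{equation}\label{in}
q\to-\infty,\qquad P\to v_0'>0,\qquad (w,b)\to(1,0)\qquad\text{as }t\to-\infty .
\end{equation}
Since $\cU$ decays exponentially in $|q|$, a contraction argument near $t=-\infty$ gives such a solution. It is unique up to a time shift, analytic in $v_0'$, and has energy $E=v_0'^2/2$.

A \emph{pass} is a zero of $q(t)$. Let $\vR$ be the infimum of the velocities that produce at least one pass. Let $\vT$ be the infimum of those that produce a direct transmission, that is, exactly one pass followed by $q\to+\infty$. An \emph{$n$-pass window} is an open interval of velocities for which, with at most finitely many exceptions, exactly $n$ passes occur and then $|q|\to\infty$. It gives reflection for even $n$ and transmission for odd $n$.

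Setting $P=b=0$ and $w=1$ in $\cU$ gives the rigid-soliton model
\begin{equation}
\ddot q=U'(q),\qquad U(q)=\frac{\pi\varepsilon\sin(2\gamma q)}{\sinh(2q)\sinh(\pi\gamma)} .
\end{equation}
The positive critical points of $U$ solve $\tan2\gamma q=\gamma\tanh2q$. There is one, nondegenerate, in each interval $m\pi<2|\gamma|q<(m+\frac12)\pi$ with $m\ge1$. At these points $|U|=U(0)(\cosh^22q+\gamma^2\sinh^22q)^{-1/2}$, which decreases with $q$. Hence the highest barriers of the potential $-U$ lie at $\pm q_0$, where $q_0$ is the first critical point. We define
\begin{equation}\label{ET}
E_0=-U(q_0)<\frac{U(0)}{\pi},\qquad T=\int_0^{\pi/2}\frac{dy}{\sqrt{2[E_0+U(iy)]}} .
\end{equation}
We consider two limits, each with an exponent $\alpha$ and a length $\kappa$:
\begin{align*}
&\text{(W)}\quad \varepsilon\to0\text{ at fixed }\gamma\neq0, && \alpha=1/3, && \kappa=(18\pi\varepsilon)^{1/3};\\
&\text{(S)}\quad |\gamma|\to\infty\text{ at fixed }\varepsilon>0, && \alpha=1, && \kappa=2/|\gamma| .
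\end{align*}
In both, $T\to\infty$. Our results are the following.

\medskip\noindent\textbf{(i)} \emph{For every $\Gamma<0$ and every $\gamma\ne0$, one has $\vR>0$.}

\medskip\noindent\textbf{(ii)} \emph{In each limit there is an absolute constant $\Theta>0$ such that}
\begin{equation}\label{main}
\vR=\sqrt{2E_0}\,\big[1+O(T^{-2})\big],\qquad
\vT-\vR=\big[\Theta^2+o(1)\big]\frac{\kappa^2e^{-4T/\pi}}{\sqrt{2E_0}} .
\end{equation}

\noindent\textbf{(iii)} \emph{For all parameters sufficiently far along either limit, $(\vR,\vT)$ contains a family of windows with these properties. Infinitely many $2$-pass windows accumulate at $\vT$. At both edges of each $n$-pass window of the family, infinitely many $(n+1)$-pass windows of the family accumulate. The closure of the set of edges is a Cantor set, and for each velocity in it the solitons remain bound forever.}

\medskip
Below, $c$ and $C$ are positive constants independent of the parameter that is sent to its limit. We write $f\asymp g$ for $cg\le f\le Cg$.

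\subsection{Absence of a threshold for reflection}\label{sec:nothr}

For real variables, Eq.~\eqref{coupling} gives
\begin{equation}\label{realbound}
|\cU|\le\varepsilon\,\frac{2q/w}{\sinh(2q/w)} .
\end{equation}
Choose a large $q_1$ with $\sin(2|\gamma|q_1)=-1$, put $h=\varepsilon q_1/\sinh q_1$, and let $E\le h$. As long as $q\le-q_1$ and $w\le2$, energy conservation gives $P^2/2+H_{\rm VM}\le2h$. By continuity, $|P|+|A|=O(\sqrt h)$ until $q$ reaches $-q_1$.

At $q=-q_1$ we would then have $2q_1k=2q_1\gamma+O(q_1^2\sqrt h)$, so $\cU<0$ if $q_1$ is large enough. By compactness, $H\ge h_1$ there for some $h_1>0$ independent of $E$. Solitons with $E<\min(h,h_1)$ therefore never reach $q=-q_1$, which proves (i).

\subsection{Rigid solitons in complex time}\label{sec:rigid}

Put $\ell(r)=\kappa r^{1-\alpha}$ and $L=\ell(T)$, and introduce the slow variables
\[
\hat q=q/L,\qquad \tau=t/T,\qquad \hat U(\hat q)=(T/L)^2U(L\hat q).
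\]
In (W), $T\propto\varepsilon^{-1/2}$, and $L$ and $\hat U$ do not depend on $\varepsilon$. In (S) we have $U(iy)\ge U(0)\sinh(2\gamma y)/(2\gamma y)$. Dominated convergence in Eq.~\eqref{ET} then shows that $|\gamma|T\sqrt{U(0)}$ has a positive limit. Hence $T\asymp|\gamma|^{-3/2}e^{\pi|\gamma|/2}$, and $\hat U$ converges locally uniformly to a positive multiple of $\sin(4\hat q)/\hat q$. In both limits,
\[
E_0\asymp L^2/T^2,\qquad L\le C,\qquad 1/L=O(\log T).
\]

Let $Q(t)$ be the rigid separatrix from $-q_0$ to $q_0$, with $Q(0)=0$. Then $Q(i\sigma)=iy(\sigma)$, where $y$ increases from $0$ to $\pi/2$ as $\sigma$ goes from $0$ to $T$. For real $x$ and $|y|<\pi/2$,
\begin{equation}\label{ridge}
\left|\frac{\sin2\gamma(x+iy)}{\sinh2(x+iy)}\right|^2=\frac{\sin^22\gamma x+\sinh^22\gamma y}{\sinh^22x+\sin^22y}\le\frac{\sinh^22\gamma y}{\sin^22y},
\end{equation}
because $\sin^22\gamma x/\sinh^22x\le\gamma^2\le\sinh^22\gamma y/\sin^22y$. Thus $|U(q)|\le U(i\im q)$.

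Now continue a real rigid solution of energy $E_0$ vertically in $t$. Since $\dot q^2=2(E_0+U)$, the quantity $y^{-1}(|\im q|)$ grows at a rate at most $1$. Its initial rate is $\{[E_0+U(q)]/[E_0+U(0)]\}^{1/2}$, which is less than $1$ unless $q=0$. This has two consequences.

First, $Q$ is analytic on the closed strip $|\im t|\le T$ except at $\pm iT$. The same argument applies to the limiting separatrix in (S).

Second, let $Q_{\rm in}$ be the rigid solution coming from $-\infty$ and tending to $-q_0$. Along it, the initial rate is at most $[2/(1+\pi)]^{1/2}$. So, for some $c>0$, $Q_{\rm in}$ is analytic in the wider strip $|\im t|\le(1+c)T$ and satisfies $|\im Q_{\rm in}|\le y((1-c)T)$ there.

Near $iT$ we use $s=T+it$ and $z=\pi w+2iq$. One has exactly
\begin{equation}\label{Uz}
\cU=\frac{\pi\varepsilon\sinh[k(\pi w-z)]}{\sinh(\pi kw)\,\sin(z/w)} .
\end{equation}
The rigid separatrix obeys $dz/ds=[8(E_0+U)]^{1/2}$, with $z=0$ at $s=0$. Let $1\le\rho=o(T)$, and let $z_\rho$ be the value of $z$ at $s=\rho$. Write $z=\bar z+\ell(\rho)Z$, with $\bar z=0$ in (W) and $\bar z=z_\rho$ in (S). We claim that
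\begin{equation}\label{blow}
\frac{\rho^2}{\ell(\rho)^2}\,(E_0+U)\to u(Z),\qquad Z(\rho s)\to X_0(s),
\end{equation}
locally uniformly, the second limit for $|\arg s|<\pi$. Here
\begin{equation}
\text{(W)}\quad u=\frac1{18Z},\quad X_0=s^{2/3};\qquad\quad \text{(S)}\quad u=\frac{e^{-2Z}}8,\quad X_0=\log s .
\end{equation}

In (W), the claim follows from $E_0+U=(\pi\varepsilon/z)[1+O(z)]$.

In (S), the condition $\rho=o(T)$ forces $|\gamma|(\pi-z_\rho)\to\infty$. Also $|\gamma|z_\rho\to\infty$, since otherwise $U\ge c|\gamma|$ on $(0,z_\rho)$ and $\rho\to0$. Equation~\eqref{Uz} then gives $(E_0+U)/U|_{z_\rho}\to e^{-2Z}$. On $(0,z_\rho)$ we have $-d\log U/dz\ge|\gamma|-(\pi-z)^{-1}\ge|\gamma|/2$. Dominated convergence in $\rho=\int_0^{z_\rho}[8(E_0+U)]^{-1/2}dz$ now gives $U|_{z_\rho}\sim\kappa^2/(8\rho^2)$. This proves the first limit in Eq.~\eqref{blow}. The second follows by continuous dependence of solutions on the equation.

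Consider the region $-CT\le\re t\le1$, $0\le\im t\le T-R$, with $R$ a large constant. Set
\[
r=\min\{T,\ T-\im t+|\re t|\},\qquad \ell=\ell(r),\qquad \mu=\ell/r^2=\kappa r^{-1-\alpha}.
\]
In this region, for a suitably small $c_1>0$,
\begin{gather}
\cU\text{ is analytic and }|\cU|\le C\ell^2/r^2\quad\text{for }|q-Q(t)|,\,|w-1|\le c\ell,\ \ |P|,\,|b|\le c,\label{B1}\\
|\dot Q|\le C\ell/r,\qquad\text{and}\qquad \dot Q\asymp\ell/r\ \text{ on the imaginary axis},\label{B2}\\
|U''(Q)|\le\tfrac52\,\alpha(1+\alpha)\,r^{-2}\quad\text{for }r\le2c_1T .\label{B3}
\end{gather}
It suffices to check these bounds along sequences on which $r/T$ converges. If the limit is positive, they follow from the convergence of $\hat U$ and the analyticity of the separatrix. If it is zero, they follow from Eqs.~\eqref{Uz} and \eqref{blow} with $\rho=r$. In that case $U''(Q)\sim-\alpha(1+\alpha)s^{-2}$ and $r\le\sqrt2|s|$, which gives Eq.~\eqref{B3}.

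\subsection{Width oscillations along the separatrix}\label{sec:outer}

By Eq.~\eqref{B1} and Cauchy's estimates, each derivative of $\cU$ in $q$ or $w$ costs a factor $C/\ell$, and each derivative in $P$ or $b$ costs a factor $C$. Assume $|\dot q|\le C\ell/r$. Differentiating $\dot q=P-\cU_P$ gives
\[
\ddot q=\cU_q-\cU_{Pq}\dot q-\cU_{PP}\dot P-\cU_{Pw}\dot w-\cU_{Pb}\dot b .
\]
The second term cancels the part of $\cU_q$ that is linear in $P$, up to $O(\mu/r^2)$. Next, let $f_0(q)=O(\mu)$ be the value of $\dot A$ at $P=0$, $A=0$, and put $B=A+\Lambda^{-1}f_0(q)$. We obtain
\begin{equation}\label{nf}
\ddot q=U'(q)+O\Big(\frac{|A|+\mu}{r^2}\Big),\qquad
\dot B=\Lambda B+O\Big(\frac\mu r+\frac{|A|}{r^2}+|A|^2\Big).
\end{equation}

Where $r\asymp T$, we set $\hat B=TB/L$. For $|\hat B|\le1$, Eqs.~\eqref{nf} become
\begin{equation}\label{slow}
\frac{d^2\hat q}{d\tau^2}=\hat U'(\hat q)+O\big(T^{-2}+|\hat B|/T\big),\qquad
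\frac{d\hat B}{d\tau}=T\Lambda\hat B+O\big(T^{-1}+|\hat B|^2\big),
\end{equation}
with analytic remainders. On $|\hat B|\le C/T$, their Lipschitz constants are $o(1)$. The implicit function theorem gives two saddle-center equilibria $O_\pm$, exchanged by the reversal. They lie at $\hat q=\pm q_0/L+O(T^{-2})$ and have energy
\begin{equation}\label{Estar}
E_*=E_0\big[1+O(T^{-2})\big].
\end{equation}

For real $\tau$ the matrix $e^{T\Lambda\tau}$ is an isometry. Therefore the Lyapunov-Perron construction of local invariant manifolds, and Gronwall's inequality along horizontal lines, give constants independent of $T$. The local stable and unstable manifolds are analytic graphs over a fixed complex disc of $\hat q$. On them, $\hat B$ and its slope are $O(1/T)$, so the remainder in the first of Eqs.~\eqref{slow} is $O(T^{-2})$.

Take the unstable branch of $O_-$ that moves to the right, with time origin at $q=0$, and continue it along horizontal lines. With $\xi=q-Q$, we obtain
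\begin{equation}\label{est}
|\xi|+|A|\le C\mu,\qquad |\dot\xi|\le C\mu/r
\end{equation}
outside the rectangle $|\re t|<c_1T$, $\im t>(1-c_1)T$.

These bounds persist inside the rectangle for $\re t\le1$ and $\im t\le T-R$. To see this, follow a horizontal line up to $\re t=0$ under the assumptions
\[
|A|\le K\mu,\qquad |\xi|\le K'\mu,\qquad |\dot\xi|\le K'(1+\alpha)\mu/r .
\]
Integrating the equation for $B$ gives $|A|\le C\mu(1+K^2/R)$. Equations~\eqref{B3} and \eqref{nf} give
\[
|\ddot\xi|\le\big[\tfrac52\alpha(1+\alpha)K'+CK+CK'^2/R^2\big]\mu/r^2 .
\]
Since $d^2\mu/dr^2=(1+\alpha)(2+\alpha)\mu/r^2$, two integrations multiply $K'$ by
\begin{equation}\label{theta}
\theta=\frac{5\alpha}{2(2+\alpha)}\le\frac56 .
\end{equation}
Choosing $K$, then $K'$, then $R$ large improves all three assumptions, so they hold on the whole segment. Gronwall's inequality covers $0\le\re t\le1$.

Complex conjugation extends Eq.~\eqref{est} to $\im t<0$. By the reversal, the stable branch that reaches $O_+$ from the left satisfies Eq.~\eqref{est} for $\re t\ge-1$.

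\section{Analytical results and discussion}\label{sec:V}

\subsection{Vibration excited by one pass}\label{sec:split}

Let $a^u$ and $a^s$ be the values of $a$ at $q=0$ on these two branches. We show that
\begin{equation}\label{split}
|a^u-a^s|=[\Theta+o(1)]\,\kappa\,e^{-\omega T}
\end{equation}
for a constant $\Theta\ge0$ that depends only on the limit considered.

We compare the branches at equal values $q=Q(i\sigma)$, for $0\le\sigma\le T-R$, so that $r=T-\sigma$. By Eqs.~\eqref{B2} and \eqref{est} and Rouch\'e's theorem, each branch takes this value at a time $i\sigma+O(1/r)$. At that time $\dot q=\dot Q(i\sigma)[1+O(r^{-2})]$.

On the level $H=E_*$, the momentum is a function of $(q,A)$, with $\partial P/\partial A=-H_A/H_P=O(1/r)$. Likewise $\partial\dot q/\partial A=O(1/r)$. Both branches solve $dA/d\sigma=i\dot Q\dot A/\dot q$. Since $\dot A=O(\mu)$, the Jacobian of the right-hand side with respect to $A$ is $i\Lambda+O(r^{-2})$. Their difference thus obeys
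\begin{equation}\label{diff}
\frac{d\,\Delta A}{d\sigma}=\big[{\rm diag}(\omega,-\omega)+O(r^{-2})\big]\Delta A .
\end{equation}
At $\sigma=0$ the solutions are real, so $|\Delta a^\dagger|=|\Delta a|$. Applying Gronwall's inequality to $e^{-\omega\sigma}\Delta A$ gives
\begin{equation}\label{growth}
|\Delta a(\sigma)|=e^{\omega\sigma}|a^u-a^s|\,[1+O(1/r)],\qquad |\Delta A(\sigma)|\le Ce^{\omega\sigma}|a^u-a^s| .
\end{equation}

We now take the limit at fixed $s$. With $\bar z$ defined at $\rho=1$, put
\[
X=\frac{\pi+2iq-\bar z}{\kappa},\qquad Y=\frac{\pi(1-w)}{\kappa},\qquad\text{so that}\quad z=\bar z+\kappa(X-Y).
\]
Here $P$ and $b$ are $O(\kappa)$, hence $k-\gamma=O(\kappa)$. Equations~\eqref{Uz} and \eqref{blow} then give $\cU/\kappa^2\to u(X-Y)$. The equations of motion converge to the inner system
\begin{equation}\label{inner}
X''=-4F,\qquad \omega^2Y-Y''=12F,\qquad F=-u'(X-Y),
\end{equation}
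where primes on $X$ and $Y$ denote $d/ds$.

By Eq.~\eqref{est} and Montel's theorem, the unstable branch converges along subsequences to a solution of Eqs.~\eqref{inner} in $\re s>R$, $\im s<1$. This solution satisfies
\begin{equation}\label{decay}
X-X_0,\ Y,\ Y'=O(|s|^{-1-\alpha}),\qquad X'-X_0'=O(|s|^{-2-\alpha}).
\end{equation}
There is only one such solution. Indeed, integrate the difference $(\delta X,\delta Y)$ of two of them from $\im s=-\infty$, in the norm $\|f\|=\sup r^{1+\alpha}|f|$, where $r=\re s+|\im s|$ and $\im s\le0$. The estimates that led to Eq.~\eqref{theta} give
\[
\|\delta X\|\le\theta\,(\|\delta X\|+\|\delta Y\|),\qquad \|\delta Y\|\le(C/R)(\|\delta X\|+\|\delta Y\|),
\]
so the difference vanishes for large $R$. The unstable branch therefore converges without passing to subsequences. The stable branch converges likewise in $\re s>R$, $\im s>-1$.

Consequently, $\Delta a(T-r)/\kappa$ has a limit $D(r)$ for each fixed large $r$. By Eq.~\eqref{growth}, the upper and lower limits of $e^{\omega T}|a^u-a^s|/\kappa$ are both $e^{\omega r}|D(r)|[1+O(1/r)]$. Letting $r\to\infty$ shows that they are equal and finite, which proves Eq.~\eqref{split}.

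The quantities $T$ and $\kappa$ and the inner system do not depend on the sign of $\gamma$. By the mirror map, Eq.~\eqref{split} also holds, with the same $\Theta$, for the two branches that move to the left.

\subsection{Positivity of the prefactor}

Suppose that $\Theta=0$. By Eq.~\eqref{growth}, the two inner solutions then trace the same orbit. They differ by a constant shift of $s$, which is $O(1/r)$ for all large $r$ and hence zero. Together they form a solution of Eqs.~\eqref{inner} that satisfies Eq.~\eqref{decay} in an entire half-plane $\re s>R$. We show that this is impossible.

Put $\phi=X_0-X+Y$. In both limits, for large $R$,
\begin{equation}\label{series}
F=\sum_{n\ge0}\nu_n\,s^{-1-\alpha-n(1-\alpha)}\phi^n,\qquad \nu_n>0,\qquad 4\nu_1=\alpha(1+\alpha).
\end{equation}
Explicitly, $\nu_n=(n+1)/18$ in (W) and $\nu_n=2^n/(4\,n!)$ in (S). Denote the term $n=0$ by $F_0$. Then $(X_0-X)''=4(F-F_0)$.

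Any analytic function $f=O(|s|^{-1-\beta})$ on the half-plane, with $\beta>0$, has a continuous inverse Laplace transform $\tilde f(\zeta)$. Moving the contour to $\re s=R+1/\zeta$ shows that $\tilde f=O(\zeta^\beta)$ as $\zeta\to0$. The equation for $Y$ becomes $(\omega^2-\zeta^2)\tilde Y=12\tilde F$, and therefore
\begin{equation}\label{zero}
\tilde F(\omega)=0 .
\end{equation}
For $0<\zeta<\omega$, the two equations combine into
\begin{equation}\label{volterra}
\tilde\phi=\frac{12\tilde F_0}{\omega^2-\zeta^2}+\Big(\frac4{\zeta^2}+\frac{12}{\omega^2-\zeta^2}\Big)\big(\tilde F-\tilde F_0\big).
\end{equation}
Here $\tilde F_0$ is a positive multiple of $\zeta^\alpha$. By Eq.~\eqref{series}, $\tilde F-\tilde F_0$ is a sum of convolutions of $\tilde\phi,\ \tilde\phi*\tilde\phi,\dots$ with positive kernels. These kernels are the transforms of negative powers of $s$.

The terms with $n\ge2$ in Eq.~\eqref{series} are $O(|s|^{-5-\alpha})$. Near $\zeta=0$, Eq.~\eqref{volterra} thus reads
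\[
\tilde\phi(\zeta)=c_0\zeta^\alpha+\frac{\alpha(1+\alpha)}{\zeta^2}\int_0^\zeta(\zeta-\zeta')\,\tilde\phi(\zeta')\,d\zeta'+O(\zeta^{2+\alpha}),\qquad c_0>0 .
\]
The finite number $m=\liminf_{\zeta\to0}\zeta^{-\alpha}\tilde\phi$ therefore satisfies $m\ge c_0+\alpha m/(2+\alpha)$. Hence $m>0$, and $\tilde\phi$ is positive near zero.

If $\tilde\phi$ had a first zero in $(0,\omega)$, the right-hand side of Eq.~\eqref{volterra} would be positive at that point. So $\tilde\phi>0$ on $(0,\omega)$, which implies $\tilde F(\omega)\ge\tilde F_0(\omega)>0$. This contradicts Eq.~\eqref{zero}, and we conclude that $\Theta>0$.

\subsection{Passage near the barriers}\label{sec:box}

From now on the solutions are real, and we write
\[
d=\Theta\kappa e^{-\omega T},\qquad \mathcal E=E-E_*,\qquad 0<\mathcal E\le4d^2 .
\]
Note that $T^Cd\to0$ for every $C$.

The eigenvalues at $O_\pm$ are $\pm\lambda$ and $\pm i\Omega$, with $\lambda\asymp1/T$ and $\Omega=\omega+o(1)$. Choose linear coordinates $x_u,x_s\in\mathbb R$ and $\chi\in\mathbb C$ in which the quadratic energy is $x_ux_s+|\chi|^2$. Consider the box $|x_u|,|x_s|,|\chi|\le\varrho=T^{-N}$, with $N$ large and fixed. When the box is scaled to unit size and time is scaled by $\lambda$, the nonlinear terms have $C^5$ norm at most $T^{C-N}$.

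By the center manifold theorem \cite{Van}, the local center-stable, center-unstable, stable and unstable manifolds are then graphs of $C^4$ norm $O(T^{C-N})$. The constants depend only on the exponential bounds of the linear flow, and not on its rotation rate. We straighten these manifolds into $\{x_u=0\}$, $\{x_s=0\}$ and the two axes. For large $N$ this gives
\begin{gather}
\dot x_u=\lambda x_u[1+O(T^{-3})],\qquad \dot x_s=-\lambda x_s[1+O(T^{-3})],\label{box1}\\
\dot\chi=-i\Omega\chi+O(T^{-3})\big(|\chi|+|x_ux_s|/\varrho\big),\label{box2}\\
H-E_*=x_ux_s[1+o(1)]+|\chi|^2[1+o(1)] .\label{box3}
\end{gather}
For Eq.~\eqref{box3} we used that $H=E_*$ and $\partial H/\partial\chi=0$ on both axes. The second identity holds because $H$ is conserved and $\nabla H$ decays along an axis faster than variations in $\chi$ can grow.

Let an orbit enter through $|x_s|=\varrho$ with $|\chi|\le Cd$, and let $J$ be the value of $x_ux_s$ at entry. Then $|J|\le Cd^2$, and the time spent in the box is $[1+o(1)]\lambda^{-1}\log(\varrho^2/|J|)$. By Eq.~\eqref{box1}, the product $x_ux_s$ changes by a factor $(\varrho^2/|J|)^{O(T^{-3})}$. Since $\log(1/d)=O(T)$, the product equals $J+o(d^2)$ during the whole passage. Equation~\eqref{box3} then gives
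\begin{equation}\label{chi}
|\chi|^2=\mathcal E-J+o(d^2)\qquad\text{throughout the passage.}
\end{equation}
If $J>0$, the orbit crosses the barrier. If $J<0$, it turns back. If $J=0$, it stays in the box and converges to the hyperbolic periodic orbit $\{x_u=x_s=0,\ H=E\}$.

\emph{Motion between the barriers.} Travel along a branch between a box and the section $q=0$ takes a time $O(T\log T)$. The first two derivatives of the corresponding section map are bounded by powers of $T$. For deviations of order $d$ and energies $\mathcal E\le4d^2$, the map therefore equals its linear part up to $T^Cd^2=o(d)$.

Along the branch, Sec.~\ref{sec:outer} gives $|\dot A|\le C|\dot q|/T$. Variations at fixed $q$ and $H$ then satisfy $\delta P,\,\delta\dot q=O(|\delta A|/T)$, so that
\[
\frac{d\,\delta A}{dt}=\delta\dot A-\frac{\dot A}{\dot q}\,\delta\dot q=[\Lambda+O(T^{-2})]\,\delta A .
\]
Thus $|\delta a|$ is conserved up to a factor $1+o(1)$. At the box, $|\delta a|=[1+o(1)]|\delta\chi|$, since both squares measure the energy of the linear vibration.

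We obtain two rules, in which $a^u$ and $a^s$ refer to the current direction of motion. An orbit that leaves a box toward $q=0$ with amplitude $\chi$ makes its next pass at
\begin{equation}\label{rule1}
a=a^u+M\chi+o(d),
\end{equation}
where $M$ is a real-linear map with $|M\chi|=[1+o(1)]|\chi|$. An orbit that makes a pass at $a=a^s+O(d)$ enters the next box with
\begin{equation}\label{rule2}
J=\mathcal E-|a-a^s|^2+o(d^2).
\end{equation}

\emph{Motion outside the barriers.} We also need the vibration acquired on the way in from $q=-\infty$. Near $Q_{\rm in}$, in its strip of analyticity, Eq.~\eqref{coupling} gives
\begin{equation}\label{tail}
|\cU|\le C(L/T)^2e^{-|q|}\qquad\text{for }|w-1|\le cL,\quad |P|\le c,\quad |b|\le c/(1+|q|).
\end{equation}
Hence Eqs.~\eqref{slow} hold there, and all remainders except $O(|\hat B|^2)$ carry a factor $e^{-|q|/2}$.

Choose the time origin so that $Q_{\rm in}(0)$ lies at a small fixed scaled distance from $-q_0$. As reference, take the incoming rigid solution $\hat q_E(\tau)$ of energy $E$ through the same point. The outer barriers are lower than $E_0$ by a fixed ratio, so $\hat q_E'\asymp1$ for real $\tau\le0$. Its variational equation has the solutions $\hat q_E'$ and $\hat q_E'\int d\tau/\hat q_E'^2$. The propagator is therefore $O(1+|\tau-\tau'|)$, on the real axis and, by Gronwall's inequality, in the strip.

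We solve Eqs.~\eqref{slow} by contraction from $\re\tau=-\infty$, for corrections that decay as $e^{-cL|\re\tau|}$. The integrations cost only powers of $1/L=O(\log T)$, while the small factors are powers of $1/T$. Thus solution \eqref{in} satisfies Eq.~\eqref{est}, with $Q_{\rm in}$ in place of $Q$, $r=T$, and an extra factor $(\log T)^C$. This holds near the segment $\re t=0$, $0\le\im t\le(1+c)T$. Its dependence on $E$ is Lipschitz with constant at most $T^C$.

The same segment is covered by the outer branch of the local stable manifold of $O_-$. At $E=E_*$ we compare the two solutions by Eq.~\eqref{diff}, whose remainder is now $O(T^{-2}\log^CT)$. Their difference at $t=0$ is then $O(e^{-\omega(1+c)T})$. Changing the energy by $\mathcal E$ adds at most $T^Cd^2$. Both terms are $o(d)$ even after multiplication by a power of $T$. So solution \eqref{in} enters the first box with
\begin{equation}\label{J0}
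\chi=o(d),\qquad J=J_0=\mathcal E+o(d^2).
\end{equation}

The same estimates, run forward in real time, apply to an orbit that leaves a box outward. It follows the rigid motion, with speed $\asymp L/T$, until $|q|$ exceeds a large multiple of $\log T$. Beyond that point the exponentially decaying coupling changes its speed by a relative amount $o(1)$. The orbit therefore escapes with no further pass.

\subsection{Critical velocities}

No pass occurs for $E\le E_*$. Indeed, use Eq.~\eqref{realbound} for $|q|\ge C\log T$ and Eq.~\eqref{tail} for smaller $|q|$. As in Sec.~\ref{sec:nothr}, energy conservation gives $|P|+|A|=O(L/T)$ until $q$ reaches the position of $O_-$. At that position and in this range, $H$ is strictly convex in $(P,w,b)$, with its minimum $E_*$ at $O_-$ itself. The incoming orbit therefore cannot get there.

For $0<\mathcal E\le4d^2$, a first pass occurs exactly when $J_0>0$. By Eq.~\eqref{J0}, the velocity $\vR$ corresponds to $\mathcal E=o(d^2)$.

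When $J_0>0$, Eqs.~\eqref{chi} and \eqref{J0} show that the orbit leaves the first box with $\chi=o(d)$. It makes its first pass at $a^u+o(d)$. Let $J_n$ denote the value of $J$ after the $n$th pass. Equations~\eqref{split} and \eqref{rule2} give
\begin{equation}\label{J1}
J_1=\mathcal E-d^2+o(d^2).
\end{equation}
Direct transmission occurs exactly when $J_1>0$, so $\vT$ corresponds to $\mathcal E=[1+o(1)]d^2$. Since $v_0'=[2(E_*+\mathcal E)]^{1/2}$ and $2\omega=4/\pi$, Eq.~\eqref{Estar} now gives both formulas in Eq.~\eqref{main}. This proves (ii).

\subsection{Nested windows}

Fix the parameters far enough along either limit, and restrict the velocity to $d^2/2<\mathcal E<2d^2$. Each $J_n$ is continuous in $v_0'$ where it is defined. It vanishes exactly when the orbit enters the box on the stable manifold of the periodic orbit. These manifolds are analytic and depend analytically on $\mathcal E>0$, and solution \eqref{in} is analytic in $v_0'$. Hence, on any interval of definition, the zeros of $J_n$ are isolated unless $J_n$ vanishes identically.

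Call $v_e$ an \emph{edge of order $n$} if $J_n(v_e)=0$ and $J_n<0$ on one side of $v_e$. By Eq.~\eqref{J1} and the definition of $\vT$, the velocity $\vT$ is an edge of order $1$, with $J_1<0$ on its left.

Let $v_0'$ approach an edge of order $n$ from the side where $J_n<0$. The orbit turns back, and by Eq.~\eqref{chi} it has $|\chi|=\sqrt{\mathcal E}+o(d)$ inside the box. Equation~\eqref{box2} shows that $\arg\chi$ rotates at the rate $-\Omega+o(1)$. The entry phase converges, whereas the time spent in the box diverges. The exit value of $\chi$ therefore winds around the origin infinitely many times.

In each turn, $M\chi$ points at least once along $a^s-a^u$ and at least once opposite to it. By Eqs.~\eqref{split}, \eqref{rule1} and \eqref{rule2}, at these two velocities
\begin{equation}
J_{n+1}=\mathcal E-\big(\sqrt{\mathcal E}\mp d\big)^2+o(d^2)=\pm2d\sqrt{\mathcal E}-d^2+o(d^2).
\end{equation}
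The first value exceeds $[\sqrt2-1+o(1)]d^2$, and the second is negative. The error terms do not depend on $n$, because each pass starts again from $|\chi|=\sqrt{\mathcal E}+o(d)$.

Thus $J_{n+1}$ changes sign infinitely often as $v_0'\to v_e$, and its zeros accumulate only at $v_e$. Each interval between consecutive sign changes on which $J_{n+1}\ge0$ is an $(n+1)$-pass window. Both of its endpoints are edges of order $n+1$. Starting from $\vT$, and keeping only windows inside $(\vR,\vT)$, induction gives the nested family described in (iii).

Let $\mathcal K$ be the closure of the set of edges of this family. The orbit of each edge stays in $|q|\le2q_0$ after it enters the first box. This condition is closed, so it holds for every velocity in $\mathcal K$. The compact set $\mathcal K$ has no isolated points, since edges of order $n+1$ accumulate at each edge of order $n$. It has empty interior, since every neighborhood of an edge contains escaping orbits. Hence $\mathcal K$ is a Cantor set, which completes the proof of (iii). Moreover, every neighborhood of a point of $\mathcal K$ contains reflection and transmission windows of arbitrarily high order.

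These results suggest why the simulations of Ref.~\cite{TC} show two thresholds in $\gamma$. For small $|\gamma|$, the barrier lies at $q_0>\pi/(2|\gamma|)$ and its height is exponentially small in $1/|\gamma|$. It eventually lies beyond the starting point $p_0=10$ used there. For large $|\gamma|$ at fixed $\Gamma$, Eq.~\eqref{main} gives
\begin{equation}
-\log\big(\vT-\vR\big)\asymp|\gamma|^{-3/2}e^{\pi|\gamma|/2}.
\end{equation}
The interval containing the windows thus shrinks doubly exponentially and falls below any fixed numerical resolution.

\section{Conclusion}\label{sec:VI}

We proved that, in the reduced ODE model of Ref.~\cite{TC}, slow solitons fail to cross for every nonzero SO coupling. For weak Rabi coupling and for strong SO coupling, we derived both critical velocities and showed that they differ by a positive, exponentially small amount. Between them lie nested reflection and transmission windows of every order, which accumulate on a Cantor set of permanently bound states. Strong SO coupling therefore compresses the fractal structure without removing it.

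Results (ii) and (iii) are asymptotic. We have not estimated how small $|\Gamma|$ or how large $|\gamma|$ must be, so they do not decide a particular moderate value such as $\gamma=1.15$ at $\Gamma=-0.04$. The constants $\Theta$ are determined by Eqs.~\eqref{inner} but were not evaluated. The case $\gamma=0$, which has no barrier, is not covered. Neither are the full GP equations, in which radiation may suppress windows of high order.

\end{document}
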